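\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}

\title[The second moment of spinor $L$-functions]{The second moment of spinor $L$-functions with an optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the second moment of twisted spinor $L$-functions of Siegel newforms of prime level $N$ with an error $O(N^{-1+\eps})$, for every even weight $k\geq4$. For $N\equiv3\pmod 4$ we find all lower order terms up to an error $O(N^{2-k+\eps})$. They show that the exponent $-1$ is best possible for all sufficiently large weights.
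\end{abstract}

\maketitle

\section{Introduction}

On $\GL(2)$, the Petersson formula leads to an exact expression for the second moment of central $L$-values, cf.\ \cite{IS}. Its substitute for Siegel cusp forms of degree two is Kitaoka's formula \cite{Ki,CKM}. With this tool, the second moment of spinor $L$-functions was computed by Blomer \cite{Bl} for large weight and by Waibel \cite{Wa} for large prime level. In this article we determine the true size of the error term in the level aspect.

We need some notation. Let $\Gamma=\Sp_4(\Z)$, let $N$ be a prime or $1$, and let $\Gamma_0(N)\subset\Gamma$ be the Siegel congruence group. Its index $\nu$ is $(N+1)(N^2+1)$ for prime $N$. Let $S_k(N)$ be the space of cusp forms of even weight $k$ on $\Gamma_0(N)$. For $F\in S_k(N)$ we write
\[
F(Z)=\sum_Ta_F(T)(\det T)^{\frac k2-\frac34}e(\tr TZ),\qquad
\|F\|^2=\frac1\nu\int_{\Gamma_0(N)\backslash\mathbb H_2}|F|^2(\det Y)^{k-3}dX\,dY,
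\]
and we define the harmonic weights
\[
w_{F,N}=\frac{c_k|a_F(I)|^2}{\nu\|F\|^2},\qquad c_k=\frac{\pi^{1/2}}4(4\pi)^{3-2k}\Gamma(k-3/2)\Gamma(k-2).
\]
As in \cite{Wa}, let $B_k(N)^{\rm new}$ be an orthogonal basis of newforms in the sense of \cite{S1} which generate irreducible representations and are eigenfunctions of $T_2(N)$. Let $B_k(1)$ be an orthogonal Hecke basis of $S_k(1)$. The spinor $L$-function $L(s,F)=\sum\lambda_F(n)n^{-s}$ has centre $1/2$, and its Euler factor at $N$ is the one given by the local Langlands correspondence.

Fix fundamental discriminants $q_1,q_2$, possibly $1$ and not necessarily coprime. Let $\chi_1,\chi_2$ be their Kronecker symbols and $\chi=\chi_1\chi_2$; products of characters are taken pointwise. We study
\[
M_k(N)=\sum_{F\in B_k(N)^{\rm new}}w_{F,N}L(1/2,F\times\chi_1)\overline{L(1/2,F\times\chi_2)}.
\]
For $j=1,2$ put
\begin{align*}
\xi_j(s)&=\pi^{-s}|q_j|^{2s}\Gamma(1+s)L(1+s,\chi_j)L(1+s,\chi_j\chi_{-4}),\\
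\Xi_j(s)&=(4\pi)^{-s}\frac{\Gamma(k-1+s)}{\Gamma(k-1)}\xi_j(s).
\end{align*}
With $g(s)=2(1-s^2)/s$, the main term is
\begin{equation}\label{main}
\cR_k(N)=\Res_{t=0}\Res_{s=0}\ \Xi_1(s)\Xi_2(t)L(1+s+t,\chi)g(s)g(t)N^{s+t},
\end{equation}
a polynomial in $\log N$ of degree at most $3$. Waibel \cite[Theorem 1]{Wa} proved $M_k(N)=\cR_k(N)+O(N^{-\alpha+\eps})$ with $\alpha=\min(\frac12,\frac{k-9}{k+1})$, assuming $k\geq10$, $N\equiv3\pmod4$ and $(q_1,q_2)=1$. To our knowledge this has not been improved. We obtain $\alpha=1$ and remove all three assumptions.

\begin{thm}\label{T1}
For even $k\geq4$ and all primes $N\nmid2q_1q_2$ we have
\[
M_k(N)=\cR_k(N)+O_{k,q_1,q_2}(N^{-1+\eps}).
\]
\end{thm}

This is the full range of weights, since $w_{F,N}$ is undefined for $k=2$ and $a_F(I)$ vanishes for odd $k$. For the primes considered in \cite{Wa} we can say much more. For $f\in B_k(1)$, let $L_N(s,f,{\rm Std})$ be the Euler factor at $N$ of the degree $5$ $L$-function, and set
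\[
\rho_N(f)=\frac{2\chi(N)}{N(N+1)}-\frac{2(N^2-1)}{N^5}L_N(1,f,{\rm Std})\prod_{j=1}^2\Big(2-\chi_j(N)\frac{N^{1/2}\lambda_f(N)}{N+1}\Big).
\]

\begin{thm}\label{T2}
Let $k\geq4$ be even. For all primes $N\equiv3\pmod4$ with $N\nmid q_1q_2$ we have
\begin{align*}
M_k(N)=\cR_k(N)-\frac{\chi(N)\mathcal C_k}{N}&+\sum_{f\in B_k(1)}\rho_N(f)w_{f,1}L(1/2,f\times\chi_1)L(1/2,f\times\chi_2)\\
&+O_{k,q_1,q_2}(N^{2-k+\eps}).
\end{align*}
The constant $\mathcal C_k$ is defined in \eqref{AC}. It is independent of $N$ and satisfies $\mathcal C_k=\cR_k(1)+o(1)$ as $k\to\infty$.
\end{thm}

Thus the moment of level one appears as a term of size $N^{-2}$ in the moment over newforms of level $N$. We also obtain uniformity in the weight, which was left open in \cite{Wa}.

\begin{kor}\label{C3}
For $N$ as in Theorem \ref{T2} we have, uniformly in even $k\geq4$,
\[
M_k(N)=\cR_k(N)+O_{q_1,q_2}(N^{-1}(\log k)^3).
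\]
For each sufficiently large $k$ we have $|M_k(N)-\cR_k(N)|\asymp N^{-1}$ as $N\to\infty$, so the exponent in Theorem \ref{T1} is optimal.
\end{kor}

We do not prove that $\mathcal C_k\neq0$ for every $k$, and we do not claim that the exponent $2-k$ is sharp.

The proof uses the isogeny from $\Sp_4$ to ${\rm SO}(2,3)$. We sum over the Dirichlet series of both $L$-functions before any Kloosterman sum is formed. The off-diagonal term becomes a sum over pairs of vectors $r,r'$ of norm one. For $N\equiv3\pmod4$ the level enters only through the number of isotropic lines modulo $N$ orthogonal to $r$ and $r'$. The congruence count in \cite[\S5]{Wa} is a first approximation to this number. Its generic value $N+1$ reproduces the moment of level one. Other values occur only if $(r,r')\equiv\pm2\pmod N$, and then either $(r,r')=\pm2$ or the term is tiny.

Periods over hyperbolic $3$-space, which underlie Section \ref{sec:pet}, were introduced by Andrianov \cite{An1}. Kuga and Tsuzuki \cite{KT} used them to compute a \emph{first} moment for $k\geq8$ and inert levels, with an error $O(N^{-(k-6)/4})$. Their work contains adelic counterparts of Lemmas \ref{old} and \ref{values}; see also \cite{DPSS}. A mixed first moment for large weight was found recently by Blomer and Das \cite{BD}.

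\medskip
\textit{Notation and conventions.} The value of $\eps>0$ may change from line to line. Implied constants may depend on $\eps,q_1,q_2$, on test functions and, unless we say otherwise, on $k$. We write $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, and $\Gamma_\infty\subset\Gamma$ is the group of translations. The symbol $\delta_{\mathcal P}$ is $1$ if $\mathcal P$ holds and $0$ otherwise. A prime $N\nmid 2q_1q_2$ is \emph{inert} if $N\equiv3\pmod 4$ and \emph{split} otherwise.

\section{Isotropic Lines and Newform Theory}

Let $\V$ be the space of triples $x=(x_0,X,x_1)$, where $X$ is a symmetric $2$-by-$2$ matrix. It carries the form $Q(x)=\det X-x_0x_1$ of signature $(2,3)$, with $(x,x')=Q(x+x')-Q(x)-Q(x')$. Put $\widehat Z=(1,Z,\det Z)$. The rule $\gamma\widehat Z=\det(CZ+D)\widehat{\gamma Z}$ defines an action of $\Sp_4$ by isometries, and $\Gamma$ preserves the lattice $\V_\Z$ of integral triples. The vectors $v_\infty=(0,0,-1)$ and $r(\theta)=(0,I,-\theta)$ are orthogonal, $Q(v_\infty)=0$, $Q(r(\theta))=1$, and
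\begin{equation}\label{dict}
(\widehat Z,\gamma^{-1}v_\infty)=\det(CZ+D),\qquad
\frac{(\widehat Z,\gamma^{-1}r(\theta))}{(\widehat Z,\gamma^{-1}v_\infty)}=\tr(\gamma Z)+\theta.
\end{equation}
Moreover $(\gamma^{-1}v_\infty,v_\infty)=-\det C$, and $\gamma^{-1}v_\infty=\pm v_\infty$ exactly if $C=0$.

Let $\cX$ be the set of isotropic lines in $\V(\F_N)$. The group $\Gamma$ acts transitively on $\cX$, and $\Gamma_0(N)$ is the stabilizer of the line $\ell_\infty$ through $v_\infty$. For $G\in S_k(N)$ and $\ell=\gamma^{-1}\ell_\infty$ put $G_\ell=G|\gamma$. The lines not orthogonal to $\ell_\infty$ are the lines $\ell_S$ through $\widehat{-S}$, with $S$ symmetric modulo $N$, and
\begin{equation}\label{opp}
G_{\ell_S}(Z)=N^{-k}(G|W)((Z+S)/N).
\end{equation}
Here $(G|W)(Z)=(N\det Z)^{-k}G(-(NZ)^{-1})$ is the Atkin--Lehner involution, which is unitary. Define the self-adjoint operator $R$ by $G|R=\sum_SG_{\ell_S}$. Then $WR$ is the operator $T_2(N)$, and
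\begin{equation}\label{UN}
a_{G|WR}(T)=N^{3/2}a_G(NT).
\end{equation}

In the orthogonality graph on $\cX$ each line has $N(N+1)$ neighbours. Two distinct lines have $N-1$ common neighbours if they are orthogonal, and $N+1$ otherwise. So the graph has the eigenvalues $N(N+1)$ and $-1\mp N$, and $R$, which belongs to the complementary graph, has the eigenvalues $N^3$ and $\pm N$. The corresponding orthogonal decomposition is
\[
S_k(N)=S_k(1)\oplus S^+\oplus S^-.
\]

\begin{lemma}\label{lines}
Let $r,r'\in\V(\F_N)$ with $Q(r)=Q(r')=1$. For inert $N$, the number of $\ell\in\cX$ orthogonal to $r$ and $r'$ is
\[
N+1-N\delta_{(r,r')=\pm2}+N^2\delta_{r=\pm r'},
\]
and $\sum_{\ell\perp r}G_\ell=0$ for $G\in S^-$. For split $N$ the number is $N^2\delta_{r=\pm r'}+O(N)$.
\end{lemma}

\begin{proof}
The space $r^\perp\cong r(0)^\perp$ is the sum of a hyperbolic plane and the form $-u_1^2-u_2^2$. For split $N$ it has $(N+1)^2$ isotropic lines, of which at most $2N+1$ lie in a given hyperplane. For inert $N$ it has Witt index one and $N^2+1$ isotropic lines. If $(r,r')\neq\pm2$, then $\{r,r'\}^\perp$ is a non-degenerate ternary space, with $N+1$ isotropic lines. If $(r,r')=\pm2$ and $r\neq\pm r'$, then $r\mp r'$ is an isotropic vector in $r^\perp$, and its line is the only solution.

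Again for inert $N$, each of the $N+1$ totally isotropic planes through a line $\ell$ contains exactly one line orthogonal to $r$. So the number of lines $\ell'\perp r$ with $\ell'\not\perp\ell$ is $N^2-N+N\delta_{\ell\perp r}$. Since $\sum_\ell G_\ell=0$ for $G\in S^-$, we get $\sum_{\ell\perp r}(G|R)_\ell=N\sum_{\ell\perp r}G_\ell$. But $G|R=-NG$.
\end{proof}

For a pair $(v,r)$ in the $\Gamma$-orbit of $(v_\infty,r(0))$ modulo $N$, define
\[
\omega(\ell;v,r)=\begin{cases}\delta_{\ell\perp r},&N\text{ inert},\\
\delta_{\ell\perp r}-N^{-1}\sum_{t\bmod N}\delta_{\ell\perp r+tv},&N\text{ split},\end{cases}
\]
and for $G\in S_k(N)$ put
\[
b_G(m)=\begin{cases}a_{G|W}(mI)+N^{-1/2}a_G(mI/N),&N\text{ inert},\\
\delta_{N\nmid m}\,a_{G|W}(mI),&N\text{ split}.\end{cases}
\]
Let $\theta\in\Q$ be congruent modulo $N$ to $\tilde\theta\in\Z$. For inert $N$, the function $\omega(\,\cdot\,;v_\infty,r(\theta))$ equals $1$ at $\ell_\infty$ and $\delta_{\tr S\equiv\theta}$ at $\ell_S$. For split $N$ it equals $\delta_{\tr S\equiv\theta}-1/N$ at $\ell_S$. It vanishes at all other lines. Put $G^\theta=\sum_\ell\omega(\ell;v_\infty,r(\theta))G_\ell$. By \eqref{opp}, the coefficient of $e(\mu\tr Z)$ in $G^\theta$, where $\mu=m/N$, is
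\begin{equation}\label{coef}
N^{1/2}b_G(m)\mu^{k-3/2}e(\mu\tilde\theta).
\end{equation}
In particular, $b_G=0$ if $N$ is inert and $G\in S^-$. For $N=1$ we let $\cX$ be a point, $\omega=1$ and $b_G(m)=a_G(mI)$, so that \eqref{coef} remains true.

By \cite[\S3]{DPSS}, the space $S_k(N)$ is an orthogonal sum of subspaces attached to irreducible cuspidal representations $\pi$. Each is isomorphic to the space of vectors in $\pi_N$ fixed by the Siegel congruence group, and is stable under $W$ and $R$. The oldspace is the sum of the subspaces $S(f)$ attached to the forms $f\in B_k(1)$.

\begin{lemma}\label{old}
Let $f\in B_k(1)$. The projection of $f|W$ to $S_k(1)$ is $\nu^{-1}N^{3/2}\lambda_f(N)f$. Its projection $f^+$ to $S^+$ spans $S(f)\cap S^+$, and
\[
\frac{\|f\|^2}{\nu\|f^+\|^2}=\frac{2(N^2-1)}{N^5}L_N(1,f,{\rm Std}).
\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$, $h=f|W$ and $\lambda=\lambda_f(N)$. Let $1,\alpha_1^{\pm1},\alpha_2^{\pm1}$ be the parameters of the standard $L$-factor and $t_j=\alpha_j+\alpha_j^{-1}$, so that $\lambda^2=(2+t_1)(2+t_2)$. We have $|\alpha_j|=1$ for non-lifts \cite{We} and $|\alpha_j|=N^{\pm1/2}$ for Saito--Kurokawa lifts. In the unitary normalization, the double cosets of ${\rm diag}(N,N,1,1)$ and ${\rm diag}(N,1,N^{-1},1)$ have degrees $\nu$ and $N\nu$, and they act on $f$ by $N^{3/2}\lambda$ and $N^2(1+t_1+t_2)-1$. The first eigenvalue gives the first claim. If $\ell$ is a neighbour of $\ell_\infty$, then $\langle h_\ell,h\rangle$ is the value of the spherical matrix coefficient on the second double coset. Hence
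\[
\langle h|R,h\rangle=\frac{N^3\lambda^2}{\nu}-1-\frac{N^2(1+t_1+t_2)-1}{N^2+1}.
\]
If $E$ is the projection to $S_k(1)$, the projection to $S^+$ is $(N+R-(N^3+N)E)/2N$. Therefore
\begin{align*}
2N(N^2+1)\|f^+\|^2&=N(N-1)^2-N^2(t_1+t_2)+\frac{N^3\lambda^2}{(N+1)^2}\\
&=\frac{N}{(N+1)^2}(N^2+1-Nt_1)(N^2+1-Nt_2)\neq0,
\end{align*}
which is the stated formula.

Finally, $\pi_N$ is a subquotient of an unramified principal series. So $\dim(S(f)\cap S^+)$ is at most the dimension of the space of functions on $\cX$ that have $R$-eigenvalue $N$ and are invariant under a Borel subgroup of $\Sp_4(\F_N)$ fixing $\ell_\infty$. The indicator function $\mathbf 1$ of the lines in a totally isotropic plane satisfies $R\mathbf 1=N-N\mathbf 1$, so such a function has sum zero on every such plane. By invariance, its value at $\ell_\infty$ then determines its values at the neighbours of $\ell_\infty$, and these determine its common value at the $\ell_S$. The dimension is thus at most one.
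\end{proof}

\section{The Spinor $L$-Function}\label{sec:L}

We recall the following facts from \cite{S1,S2,S3,RS}; see also \cite[\S3]{Wa}. The local component at $N$ of a newform $F$ has type IIa, Vb or Vc and conductor $N$, or type IIIa, VIa or VIb and conductor $N^2$. If $N$ is inert and $a_F(I)\neq0$, only IIIa and VIb occur \cite{DPSS}. Write $F|WR=N\alpha F$. Then $|\alpha|=1$, because $R/N$ is a unitary involution on the newspace. If the conductor is $N^2$, then
\begin{equation}\label{euler}
L_N(s,F)=(1-\alpha N^{-1/2-s})^{-1}(1-\alpha^{-1}N^{-1/2-s})^{-1}.
\end{equation}
Let $F$ be a newform or an element of $B_k(1)$, of conductor $N^a$. All its local parameters at a prime $p$ have absolute value at most $p^{1/2}$. The function
\[
\Lambda_j(s,F)=\Big(\frac{N^{a/2}q_j^2}{4\pi^2}\Big)^s\frac{\Gamma(1+s)\Gamma(k-1+s)}{\Gamma(k-1)}L(1/2+s,F\times\chi_j)
\]
is holomorphic apart from possible simple poles at $s=\pm1$, and it decays rapidly in vertical strips. It is even if $a\in\{0,2\}$, and even or odd if $a=1$. Finally, for every eigenform of the Hecke operators away from the level, Andrianov's formula \cite[Theorem 4.3.16]{An2} states
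\begin{equation}\label{andr}
a_F(I)L^N(\tfrac12+s,F\times\chi_j)=L^N(1+s,\chi_j)L^N(1+s,\chi_j\chi_{-4})\sum_{(m,N)=1}\frac{a_F(mI)\chi_j(m)}{m^{1/2+s}},
\end{equation}
where the superscript removes the Euler factor at $N$, and nothing if $N=1$.

Let each of $g_1,g_2$ be one of the functions $g(s)$, $s(1-s^2)$ or $(1-s^2)e^{bs}$ with $b\in\R$. Unless we say otherwise, they are arbitrary in this class. For $G\in S_k(N)$ define
\begin{align}
Z_j(s,G)&=N^s\Xi_j(s)\sum_{m\geq1}\frac{b_G(m)\chi_j(m)}{m^{1/2+s}},\notag\\
\cL_j(G)&=\int_{(3)}Z_j(s,G)g_j(s)\frac{ds}{2\pi i}=\sum_{m\geq1}\frac{b_G(m)\chi_j(m)}{m^{1/2}}V_j\Big(\frac mN\Big),\label{Lj}
\end{align}
where $V_j(x)=\frac1{2\pi i}\int_{(3)}\Xi_j(s)g_j(s)x^{-s}ds$ decays rapidly. Equivalently,
\begin{equation}\label{Vpsi}
V_j(x)=\frac{(4\pi x)^{k-1}}{\Gamma(k-1)}\int_0^\infty e^{-4\pi xy}\psi_j(y)y^{k-2}dy,\qquad
\psi_j(y)=\int_{(3)}\xi_j(s)g_j(s)y^s\frac{ds}{2\pi i}.
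\end{equation}
The function $\psi_j$ is real and independent of $k$, and $\psi_j(y)\ll_\sigma y^\sigma$ for every $\sigma>0$. Summing over an orthogonal basis of the whole space $S_k(N)$, we set
\[
\cM_N=\frac{c_k}\nu\sum_G\frac{\cL_1(G)\overline{\cL_2(G)}}{\|G\|^2}.
\]

\begin{lemma}\label{values}
Let $N$ be inert, $F\in B_k(N)^{\rm new}$ and $f\in B_k(1)$. Regarding $f$ as a form of level $N$, we have
\begin{align*}
Z_j(s,F|W)&=a_F(I)\Lambda_j(s,F),\\
Z_j(s,f)&=\chi_j(N)(N+N^{-1})a_f(I)\Lambda_j(s,f),\\
Z_j(s,f^+)&=\Big(N^s+N^{-s}-\chi_j(N)\frac{N^{1/2}\lambda_f(N)}{N+1}\Big)a_f(I)\Lambda_j(s,f).
\end{align*}
In particular, $Z_j(s,G)$ is even for every $G\in S_k(N)$.
\end{lemma}

\begin{proof}
Put $G=F|W$. Then $G|R=N\alpha F$, and $R^2=N^2$ gives $G|WR=F|R=N\alpha^{-1}G$. Thus $G-\alpha F\in S^-$ and $b_G=\alpha b_F$. For $N\nmid m$ this says $a_G(mI)=\alpha^{-1}a_F(mI)$. By \eqref{UN} we get $b_G(m)=a_F(mI)$ and
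\[
b_G(N^im)=N^{-i/2}(\alpha^i+\alpha^{-i})a_F(mI)\qquad(i\geq1).
\]
With $x=\chi_j(N)N^{-1-s}$, the sum over $i\geq0$ contributes the factor $(1-x^2)(1-\alpha x)^{-1}(1-\alpha^{-1}x)^{-1}$, while the Euler factor of $\Xi_j$ at $N$ is $(1-x^2)^{-1}$. The first formula follows from \eqref{euler} and \eqref{andr}.

Next, $a_{f|W}(T)=N^{3/2}a_f(T/N)$. Since $b$ vanishes on $S^-$, Lemma \ref{old} gives
\begin{align*}
b_f(m)&=(N^{3/2}+N^{-1/2})a_f(mI/N),\\
b_{f^+}(m)&=a_f(mI)-\frac{N\lambda_f(N)}{N+1}a_f(mI/N)+Na_f(mI/N^2).
\end{align*}
Now apply \eqref{andr} in level one. For the last claim, note that the forms $F|W$, $f$, $f^+$ and the space $S^-$ span $S_k(N)$.
\end{proof}

If $\Lambda_j(s,F)$ is even, then $\frac1{2\pi i}\int_{(3)}\Lambda_j(s,F)g(s)ds=L(1/2,F\times\chi_j)$. So for $g_1=g_2=g$, the quantity $\cM_1$ is the moment of level one. For inert $N$, Lemmas \ref{old} and \ref{values} and the identity $\nu^{-1}(N+N^{-1})^2=\frac{N+1}{N^2}-\frac2{N(N+1)}$ then give
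\begin{equation}\label{spectral}
\cM_N-\chi(N)\frac{N+1}{N^2}\cM_1=M_k(N)-\sum_{f\in B_k(1)}\rho_N(f)w_{f,1}L(\tfrac12,f\times\chi_1)L(\tfrac12,f\times\chi_2).
\end{equation}

\section{A Petersson Formula}\label{sec:pet}

Put $\tau_j=\sum_{a\bmod q_j}\chi_j(a)e(a/q_j)$. For $\Im z>0$ define
\begin{equation}\label{Phi}
\begin{split}
\Phi(z)&=\int_0^\infty V_2(x)x^{k-2}e(xz)dx\\
&=\frac{\Gamma(2k-2)}{(4\pi)^{k-1}\Gamma(k-1)}\int_0^\infty\psi_2(\eta)\Big(\frac{\eta}{(\eta-iz/2)^2}\Big)^{k-1}\frac{d\eta}\eta.
\end{split}
\end{equation}
The second form follows from \eqref{Vpsi} and shows $\Phi(z)\ll|z|^{1-k+\eps}$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{h\in\Z}\Phi(z+Nh)=\frac1N\sum_{0<\mu\in N^{-1}\Z}V_2(\mu)\mu^{k-2}e(\mu z).
\end{equation}

A \emph{term} is a triple $(a_1,\gamma,a_2)$ with $1\leq a_1\leq|q_1|$, $\gamma\in\Gamma_\infty\backslash\Gamma$, $C\neq0$ and $a_2\in\Z$. We attach to it
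\[
r'=r(a_1/q_1),\qquad v=\gamma^{-1}v_\infty,\qquad r=\gamma^{-1}r(a_2/q_2),\qquad n=(r,r')\in(q_1q_2)^{-1}\Z,
\]
and, for $y>0$ and $u=\left(\begin{smallmatrix}u_1&u_2\\u_2&-u_1\end{smallmatrix}\right)$,
\begin{equation}\label{kernel}
Z=u+\Big(iy-\frac{a_1}{2q_1}\Big)I,\qquad
\cK=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\frac{y^k}{(\widehat Z,v)^k}\Phi\bigg(\frac{(\widehat Z,r)}{(\widehat Z,v)}\bigg).
\end{equation}
For a bounded function $\Omega$ on the set of terms let
\[
\cJ[\Omega]=\frac1{8\overline{\tau_1}\tau_2}\sum_{a_1,\gamma,a_2}\chi_1(a_1)\chi_2(a_2)\,\Omega\int_0^\infty\int_{[0,1]^2}\cK\,du\,\psi_1(y)\frac{dy}{y^2}.
\]
The functional $\cJ$ does not depend on $N$. We show in Section \ref{sec:count} that it converges absolutely for $k\geq6$. Finally, put
\[
\Omega_N=\sum_{\ell\in\cX}\omega(\ell;v,r)\omega(\ell;v_\infty,r'),\qquad
\mathcal D_N=\sum_{m\geq1}\frac{\chi(m)}mV_1\Big(\frac mN\Big)V_2\Big(\frac mN\Big).
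\]

\begin{lemma}\label{pet}
Let $k\geq6$, and let $\kappa_N=0$, $1$ or $-N$ according as $N$ is $1$, inert or split. Then
\[
\cM_N=\mathcal D_N+\chi(N)N^{-2}\big(\kappa_N\mathcal D_1+\cJ[\Omega_N]\big).
\]
\end{lemma}

\begin{proof}
For $\theta=a/q_j$ and $\mu=m/N$ we have $e(\mu(\tilde\theta-\theta))=e(-am\overline N/q_j)$. By \eqref{coef}, the coefficient of $e(\mu\tr Z)$ in $\sum_{a\bmod q_j}\chi_j(a)G^{a/q_j}(Z-\frac a{2q_j}I)$ is therefore
\begin{equation}\label{twist}
\overline{\tau_j}\chi_j(mN)N^{1/2}b_G(m)\mu^{k-3/2}.
\end{equation}
Integration over $u$ picks out the scalar Fourier indices. So \eqref{Lj} and \eqref{Vpsi} give, with $Z$ as in \eqref{kernel},
\begin{equation}\label{period}
\cL_1(G)=\frac{\chi_1(N)(4\pi)^{k-1}}{N\overline{\tau_1}\,\Gamma(k-1)}\sum_{a_1}\chi_1(a_1)\int_0^\infty\int_{[0,1]^2}G^{a_1/q_1}(Z)du\,\psi_1(y)y^{k-2}dy.
\end{equation}
Next, define
\begin{equation}\label{poinc}
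\phi_\ell(Z)=\sum_{a\in\Z}\chi_2(a)\omega(\ell;v_\infty,r(a/q_2))\Phi(\tr Z+a/q_2),\qquad
P_\ell=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi_{\gamma\ell}|\gamma.
\end{equation}
This makes sense because $\phi_{\gamma\ell}|\gamma=\phi_\ell$ for $\gamma\in\Gamma_\infty$. By \eqref{poisson}, $P_\ell$ is a rapidly convergent combination of classical Poincar\'e series. Hence $P=P_{\ell_\infty}$ lies in $S_k(N)$, and its translates are the $P_\ell$. Unfolding, and using \eqref{poisson}, \eqref{twist} and $\int e^{-4\pi\mu\tr Y}(\det Y)^{k-3}dY=4c_k\mu^{3-2k}$, we find
\begin{equation}\label{unfold}
\nu\langle G,P\rangle=2\int_{\Gamma_\infty\backslash\mathbb H_2}\sum_\ell G_\ell\overline{\phi_\ell}(\det Y)^{k-3}dX\,dY=8c_kN\chi_2(N)\overline{\tau_2}\cL_2(G).
\end{equation}
Thus $\cM_N=\chi_2(N)(8N\tau_2)^{-1}\cL_1(P)$. Insert \eqref{poinc} into \eqref{period}. By \eqref{dict}, the cosets with $C\neq0$ contribute $\chi(N)N^{-2}\cJ[\Omega_N]$.

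The other cosets act by $Z\mapsto UZU^T$ with $U\in\GL_2(\Z)$. Each gives a series in $e(\mu\tr(U^TUZ))$, $\mu>0$, whose integral over $u$ vanishes unless $U^TU=I$. For these eight matrices we have $\Omega_N=N^2\delta_{a_1/q_1\equiv a_2/q_2}+\kappa_N$. Consider the first summand and write $\theta_j=a_j/q_j$. In each class modulo $q_2$ we sum over $a_2$ by \eqref{poisson}. This produces the phase $e(\mu(\theta_2-\theta_1))=e(m\overline N(\theta_2-\theta_1))$, where $N\overline N\equiv1\pmod{q_1q_2}$. The sums over the classes give $\overline{\tau_1}\tau_2\chi(mN)$, and the $y$-integral is \eqref{Vpsi}. The total is $\mathcal D_N$. The same computation without the congruence gives $\chi(N)N^{-2}\kappa_N\mathcal D_1$ for the second summand.
\end{proof}

\section{Counting Lattice Points}\label{sec:count}

Fix $Z$ as in \eqref{kernel} with $u\in[0,1]^2$, and put $|x|=|(\widehat Z,x)|/2y$ for $x\in\V(\R)$. The real and imaginary parts of $\widehat Z/y$ are orthogonal vectors with $Q=1$, and the imaginary part is $r'$. So $|x|$ is the length of the projection of $x$ to the positive plane they span. In particular
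\begin{equation}\label{norm1}
|(x,r')|\leq2|x|,\qquad|r|\geq1,\qquad\text{and}\qquad|r|>1\ \text{ if }n=\pm2,\ r\neq\pm r'.
\end{equation}
Let $4\leq k_0\leq k$. In this section, implied constants depend on $k_0$ but not on $k$.

\begin{lemma}\label{pointwise}
With $\cK^+=|v|^{-1-\eps}(|v|+|r|)^{1-k_0+2\eps}$ we have
\[
\cK\ll\Big(\frac2{1+|r|}\Big)^{k-k_0}\cK^+\leq\cK^+.
\]
\end{lemma}

\begin{proof}
The argument $z$ of $\Phi$ satisfies $|z|=|r|/|v|$ and, by \eqref{dict},
\[
\Im z=\tr\Im\gamma Z\geq2(\det\Im\gamma Z)^{1/2}=1/|v|.
\]
Substitute $\eta=t|z|/2$ in \eqref{Phi}. Then
\[
\frac{2|v|\,|\eta-iz/2|^2}{\eta}=|r|\Big(t+\frac1t\Big)+2|v|\Im z\geq\frac{1+|r|}2\cdot\frac{(1+t)^2}t.
\]
For $0<\sigma<k_0-1$, the bound $\psi_2(\eta)\ll\eta^\sigma$ and the beta integral give
\[
\cK\ll\frac{\Gamma(k-1+\sigma)\Gamma(k-1-\sigma)}{\Gamma(k-1)^2}\Big(\frac2{1+|r|}\Big)^{k-1}\frac{|r|^\sigma}{|v|^{1+\sigma}}.
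\]
The gamma quotient is bounded in $k$. Take $\sigma=\eps$ if $|v|\leq|r|$, and $\sigma=k_0-1-\eps$ otherwise.
\end{proof}

We now apply the translation by $\frac{a_1}{2q_1}I$ to $Z$ and to all vectors. Then $Z=u+iyI$ and $r'=r(0)$, and all vectors that occur lie in $d^{-1}\V_\Z$ for some $d$ depending only on $q_1,q_2$. For $Q(x)\geq0$ the size $|x|$ is comparable to the majorant of $Q$ at $Z$, so
\begin{equation}\label{norm2}
|x|\asymp y|x_0|+\|X\|+|x_1|/y\qquad(y\geq1).
\end{equation}
For $y<1$, the quantity $\cK^+$ is at most $O(y^{-O(1)})$ times its value at $y=1$, and $\psi_1$ decays rapidly. This gives the following principle.
\begin{itemize}
\item[$(*)$] If a set of terms satisfies $\sum\cK^+\leq y^{1/2}\mathcal B$ for all $u$ and all $y\geq1$, then it contributes $O(\mathcal B\sup|\Omega|)$ to $\cJ[\Omega]$, even with absolute values.
\end{itemize}

\begin{lemma}\label{count}
Let $y\geq1$ and $T\geq0$.
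\begin{itemize}
\item[(a)] The sum of $\cK^+$ over the terms with a given value of $n$ and $|v|+|r|\geq T$ is $O((1+T+|n|)^{3-k_0+\eps})$.
\item[(b)] The sum of $\cK^+$ over the terms with $r\equiv\pm r'\pmod N$ and $r\neq\pm r'$ is $O(N^{2-k_0+\eps})$.
\end{itemize}
\end{lemma}

\begin{proof}
Each pair $(v,r)$ comes from $O(1)$ terms. Since $v$ is not a multiple of $v_\infty$, we have $|v|\gg1$. If $(r,v_\infty)=0$, then the matrix entry of $r$ is definite, so it is not orthogonal to a non-zero singular matrix. Hence
\begin{equation}\label{cusp}
(r,v_\infty)=0\quad\Longrightarrow\quad(v,v_\infty)\neq0\ \text{ and }\ |v|\gg y.
\end{equation}

We first fix $r$ and count the $v$ with $|v|\leq H$, where $H\gg1$. Choose coordinates with $Q=t_1^2+t_2^2-t_3^2-t_4^2-t_5^2$, $|x|^2=t_1^2+t_2^2$ and $r=(\cosh\vartheta,0,\sinh\vartheta,0,0)$. Up to sign,
\[
v=t(p_1\sinh\vartheta,1,p_1\cosh\vartheta,p_2,p_3)
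\]
with $p$ on the unit sphere, $0<t\leq H$ and $|p_1|\leq H/(t|r|)$. If $\tilde v\neq\pm v$ is another such vector, then $(v,\tilde v)=t\tilde t\,\|p-\tilde p\|^2$ is a non-zero integer. So $O(1)$ vectors have $t\leq1$. For $t\asymp t_0\geq1$, the points $p$ are $\gg1/t_0$ apart and lie in a zone of width $O(H/(t_0|r|))$, so there are $O(t_0(1+H/|r|))$ of them. The total is $O(H(1+H/|r|))$, and dyadic summation gives
\begin{equation}\label{vsum}
\sum_{v:\,|v|+|r|\geq T}\cK^+\ll|r|^{-1}(|r|+T)^{2-k_0+\eps}.
\end{equation}

Next we count the $x\in d^{-1}\V_\Z$ with $|x|\leq H$ and given values of $\tr X$ and $Q(x)\in\{0,1\}$. There are $O(H^2)$ choices for $X$. If $x_0x_1=\det X-Q(x)$ is non-zero, there are $O(H^\eps)$ choices for $x_0,x_1$. If it is zero, then $X$ lies on a circle and has $O(H^\eps)$ choices. So there are
\begin{equation}\label{xcount}
O(H^{2+\eps})\ \text{ vectors with }x_0\neq0,\qquad O(yH^{1+\eps})\ \text{ vectors with }x_0=0.
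\end{equation}
For (a), sum \eqref{vsum} over the dyadic ranges $|r|\asymp H\gg1+|n|$. In the second case of \eqref{xcount} we may replace $T$ by $T+y$, by \eqref{cusp}. Both cases give the stated bound.

For (b), write $r=\pm r'+Nx$ with $x\neq0$. Then $2\mp n=N^2Q(x)$. By (a), the terms with $Q(x)\neq0$ contribute $O(N^{6-2k_0+\eps})$, which suffices. If $Q(x)=0$, then $n=\pm2$ and $\tr X=0$. If moreover $x_0\neq0$, then $|x|\gg1$ and $|r|\gg N|x|$, so \eqref{vsum} and \eqref{xcount} give $O(N^{1-k_0+\eps})$. Otherwise $x=hv_\infty$ with $0\neq h\in d^{-1}\Z$. In this case $(v,r)=0$, \eqref{norm1} and \eqref{cusp} imply $2|v|\geq|(v,r')|\geq N|h|$. By \eqref{vsum}, these terms contribute $\ll\sum_h(N|h|)^{2-k_0+\eps}\ll N^{2-k_0+\eps}$.
\end{proof}

Summing (a) over $n$ shows that $\cJ[\Omega]\ll\sup|\Omega|$, with absolute convergence and uniformly in $k\geq6$.

\section{Symplectic Kloosterman Sums and Weight Four}

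For $k=4$ the series \eqref{poinc} just fails to converge absolutely. Poincar\'e series of this weight were constructed by Maurischat \cite{Ma} through analytic continuation. We need a quantitative version, which rests on Kitaoka's bound for
\[
K(T',T;C)=\sum e(\tr(AC^{-1}T'+C^{-1}DT)).
\]
The sum runs over the classes in $\Gamma_\infty\backslash\Gamma/\Gamma_\infty$ with lower left block $C$. Write $C=U^{-1}{\rm diag}(c_1,c_2)V^{-1}$ with $c_1\mid c_2$ and $U,V\in\GL_2(\Z)$. Then by \cite[Proposition 1]{Ki},
\begin{equation}\label{kit}
K(T',T;C)\ll c_1^2c_2^{1/2+\eps}\gcd(c_2,(V^TTV)_{22})^{1/2}.
\end{equation}

\begin{lemma}\label{four}
Let $k=4$ and $\cN\geq1$, and let $\cJ^\cN$ be the part of $\cJ$ with $|\det C|\leq\cN$. It converges absolutely, and its terms with $|n|>\cN^4$ contribute $O(\cN^{-1/3}\sup|\Omega|)$. Lemma \ref{pet} holds with $\cJ^\cN$ in place of $\cJ$, up to an error $O(N^{O(1)}\cN^{-1/3})$.
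\end{lemma}

\begin{proof}
The points of the orbit ${\rm SL}_2(\Z)i$ are uniformly separated in the hyperbolic plane. Hence, for all positive definite $Y'$ and all $H>0$,
\begin{equation}\label{Ucount}
\#\{U\in\GL_2(\Z):\tr(UY'U^T)\leq H\}\ll H(\det Y')^{-1/2}.
\end{equation}
Let $y\geq1$. By \eqref{dict} and \eqref{Ucount}, each $v$ belongs to $O(H(1+H/|v|))$ terms with $|r|\leq H$. So its terms with $|v|+|r|\geq T$ have $\sum\cK^+\ll|v|^{-2}(|v|+T)^{-1+\eps}$. There are $O(\cN yH^{2+\eps})$ vectors $v$ with $|v|\leq H$ and $|(v,v_\infty)|\leq\cN$: choose the two scalar entries and the trace, and the matrix lies on a circle. Moreover $|v|+|r|\gg y$ by \eqref{norm2} and \eqref{cusp}. The total is therefore $O(\cN y(T+y)^{-1+\eps})$, and $(*)$ gives the first two claims.

Let $\mathfrak m$ be the matrix coefficient of a unit lowest weight vector in the holomorphic discrete series of weight $4$. It lies in $L^{1+\eps}(\Sp_4(\R))$. Let $\Pi_\delta$ be convolution with $\mathfrak m|\mathfrak m|^\delta$, multiplied by the formal degree. On $\mathbb H_2$, the operator $\Pi_0$ is the Bergman projection, whose kernel is a multiple of $\det(Z-\overline{Z'})^{-4}$. By Cowling's theorem \cite{Co}, there is a $p<\infty$ such that the matrix coefficients of unit vectors in $L^2(\Gamma(N)\backslash\Sp_4(\R))$ orthogonal to the constants are bounded in $L^p$. By H\"older's inequality, $\Pi_\delta$ therefore converges in norm on the functions of weight $4$ in this space, as $\delta\to0^+$. The limit $\Pi$ is self-adjoint, and it fixes cusp forms by Schur orthogonality. Its image is holomorphic, since the Cauchy--Riemann operators send the kernel of $\Pi_\delta$ to $O(\delta|\mathfrak m|)$. Square-integrable holomorphic forms of weight $4$ are cuspidal \cite{Sa}, so $\Pi$ is the orthogonal projection onto cusp forms.

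Choose a smooth compactly supported function $\eta$ of $Y$ with mean value $1$ for the measure $e^{-4\pi\tr Y}\det Y\,dY$. In \eqref{poinc}, replace each exponential $e(\mu_2\tr Z)$ of $\phi_\ell$ by $\eta(\mu_2Y)e(\mu_2\tr Z)$, and apply $\Pi$ to its Poincar\'e series. This defines a form $P\in S_4(N)$ for which the two outer expressions in \eqref{unfold} agree. For $\delta>0$, the effect of $\Pi_\delta$ is to produce the absolutely convergent Poincar\'e series of $e(\mu_2\tr X)h_\delta(\mu_2Y)$, where
\[
\lim_{\delta\to0}h_\delta(Y)=e^{-2\pi\tr Y},\qquad h_\delta(Y)\ll\det(I+Y)^{-5/2}\leq(1+\tr Y)^{-5/2}.
\]
The bound follows by integrating the absolute value of the kernel over $X$. By \eqref{Ucount}, uniformly in $\delta\geq0$,
\begin{equation}\label{major}
|\det(CZ+D)|^{-4}\sum_U|h_\delta(\mu_2U(\Im\gamma Z)U^T)|\ll\mu_2^{-1}(\det Y)^{-1/2}|\det(CZ+D)|^{-3}.
\end{equation}
By the above count of the vectors $v$, the cosets with $|\det C|\leq\cN$ form a dominated series, in which we may put $\delta=0$. The resulting truncation of \eqref{poinc} is holomorphic and tends to $0$ for $Y=yI$, $y\to\infty$.

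It remains to bound the contribution of $|\det C|>\cN$ to the coefficient of $P_\ell$ at $\mu_1I$, for the lines $\ell$ that occur in \eqref{period}. Write $\mu_j=m_j/N>0$. After translations we may assume that $\ell$ and $\gamma\ell$ lie in $\{\ell_\infty,\ell_0\}$. The four cases mean that $C$, $B$, $A$ or $D$ vanishes modulo $N$. Unfold the integral over $X$ at a point $Y\asymp\mu_1^{-1}I$. The cosets with given $C$ then contribute an integral over all real symmetric $X$, multiplied by
\[
K(\mu_2I,\mu_1I;C),\quad K(m_2I,m_1I;NC),\quad K(\overline Nm_2I,\mu_1I;C)\quad\text{or}\quad K(\mu_2I,\overline Nm_1I;C),
\]
respectively. The $\mu_j$ displayed here are integers, and $N\overline N\equiv1\pmod{\det C}$.

Let $c=|\det C|$. Since $\int|\det(X+iI)|^{-3}dX<\infty$, \eqref{major} shows that the absolute values of the integrals, summed over a class $\GL_2(\Z)C$, are $\ll(Nm_1m_2)^{O(1)}c^{-3}$. The classes with given $c_1,c_2$ are indexed by the second column $t\in\mathbb P^1(\Z/(c_2/c_1)\Z)$ of $V$, and $\sum_t\gcd(c_2/c_1,t^Tt)^{1/2}\ll(c_2/c_1)^{1+\eps}$. So the bounds \eqref{kit}, summed over the classes with given $c$, are $\ll(Nm_1)^{O(1)}c^{3/2+\eps}$. The range $c>\cN$ thus contributes $\ll(Nm_1m_2)^{O(1)}\cN^{-1/3}$, uniformly in $\delta$. We sum this against $V_1(m_1/N)V_2(m_2/N)$, and apply the proof of Lemma \ref{pet} to the truncated series.
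\end{proof}

\section{Proof of Theorem \ref{T2} and Corollary \ref{C3}}

By Lemma \ref{count}(a), the quantities
\begin{equation}\label{AC}
\mathcal A=\cJ[\delta_{r=\pm r'}],\qquad\mathcal C_k=\mathcal D_1+\cJ[\delta_{n=\pm2}]
\end{equation}
converge absolutely for all $k\geq4$. They do not depend on $N$. The constant in Theorem \ref{T2} is $\mathcal C_k$ for $g_1=g_2=g$.

\begin{lemma}\label{geo}
Let $k\geq4$. For inert $N$ we have
\[
\cM_N=\mathcal D_N+\chi(N)\Big(\mathcal A-\frac{\mathcal C_k}N+\frac{N+1}{N^2}\cM_1\Big)+O(N^{2-k+\eps}),
\]
and the error is $O(N^{-4+\eps})$ uniformly in $k\geq6$. For split $N$ we have $\cM_N=\mathcal D_N+\chi(N)\mathcal A+O(N^{-1+\eps})$.
\end{lemma}

\begin{proof}
Let $k\geq6$. For inert $N$, Lemmas \ref{lines} and \ref{pet} give
\[
\cJ[\Omega_N]=(N+1)(\cM_1-\mathcal D_1)-N\cJ[\delta_{n\equiv\pm2}]+N^2\cJ[\delta_{r\equiv\pm r'}].
\]
By Lemma \ref{count} and $(*)$, the two congruences may be replaced by equalities, with errors $O(N^{3-k_0+\eps})$ and $O(N^{2-k_0+\eps})$ in the respective values of $\cJ$. Take $k_0=k$ or $k_0=6$, and insert the result into Lemma \ref{pet}.

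For split $N$, the congruence $r+tv\equiv\pm(r'+t'v_\infty)$ has at most two solutions in either of $t,t'$ when the other is given. So Lemma \ref{lines} gives $\Omega_N=N^2\delta_{r\equiv\pm r'}+O(N)$, and the claim follows in the same way.

For $k=4$, apply Lemma \ref{four} in levels $N$ and $1$, with $\cN$ a large fixed power of $N$. The sums over $n$ may then be cut at $|n|\leq\cN^4$, so they cost only a factor $N^\eps$. The terms with $n=\pm2$ and $|\det C|>\cN$ have $|v|\gg\cN$, and are restored by Lemma \ref{count}(a).
\end{proof}

The term $\mathcal A$ corresponds to the moduli in ${\rm GO}_2(\Z)$ in \cite{Bl,Wa}, where it is evaluated for coprime $q_1,q_2$ and found to cancel a polar term. We deduce this cancellation in general from the functional equation.

\begin{lemma}\label{diag}
Let $g_1=g_2=g$, and let $N$ be inert, split or $1$. Uniformly in $k\geq k_0\geq4$ we have
\[
\mathcal D_N+\chi(N)\mathcal A=\cR_k(N)+O_{k_0}((kN)^{7/4-k_0}).
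\]
\end{lemma}

\begin{proof}
At first let $g_1$ be odd and $g_2$ arbitrary. We have
\[
\mathcal D_N=\int_{(1/2)}\int_{(1/2)}\Xi_1(s)\Xi_2(t)L(1+s+t,\chi)g_1(s)g_2(t)N^{s+t}\frac{ds\,dt}{(2\pi i)^2}.
\]
The characters $\chi_j$ and $\chi_j\chi_{-4}$ have opposite parity. Because of the trivial zeros, $\Xi_jg_j$ has no pole in $\Re s>1-k$ except possibly at $0$. Move $s$ to $\Re s=5/4-k_0$, and in the residue at $s=0$ move $t$ to the same line. In the residue at $s=-t$, move $t$ to $\Re t=5/2$. Since $|\Gamma(k-1+s)|\ll k^{\Re s}\Gamma(k-1)$, we get
\begin{equation}\label{shift}
\mathcal D_N=\Res_{t=0}\Res_{s=0}(\cdots)-\int_{(5/2)}\alpha(t)g_1(t)g_2(t)\frac{dt}{2\pi i}+O((kN)^{7/4-k_0}),
\end{equation}
where $\alpha(t)=\Xi_1(-t)\Xi_2(t)\Res_{s=1}L(s,\chi)$.

Now consider the terms of $\mathcal A$, in the coordinates of Section \ref{sec:count}. They have $v=\pm c\,\widehat{u_0}$ with $c=|\det C|\geq1$ and $\tr u_0=0$. Modulo integral translations there are $O(c^2)$ choices of $u_0$. The argument of $\Phi$ is $2i\eta$, where $\eta=y/(c(y^2+|u-u_0|^2))$ and $|u|^2=u_1^2+u_2^2$. Unfolding the $u$-integral gives
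\[
\mathcal A=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\sum_{c\geq1}\varrho(c)\int_0^\infty\int_{\R^2}\eta^k\Phi(2i\eta)\,du\,\psi_1(y)\frac{dy}{y^2},
\]
with coefficients $\varrho(c)\ll c^2$ that do not depend on $g_1,g_2$. Insert
\[
\Phi(2i\eta)=\int_{(5/2)}\Xi_2(t)g_2(t)\Gamma(k-1-t)(4\pi\eta)^{t+1-k}\frac{dt}{2\pi i}.
\]
We have $\int\eta^{1+t}du=\pi t^{-1}c^{-1-t}y^{1-t}$ and $\int\psi_1(y)y^{-1-t}dy=\xi_1(t)g_1(t)$. Hence $\mathcal A=\frac1{2\pi i}\int_{(5/2)}\beta(t)g_1(t)g_2(t)dt$ with
\[
\beta(t)=\frac{\pi(4\pi)^t\Gamma(k-1-t)}{t\,\Gamma(k-1)}\xi_1(t)\Xi_2(t)\sum_{c\geq1}\frac{\varrho(c)}{c^{1+t}}.
\]

Choose $g_1(s)=s(1-s^2)$ and $g_2(s)=(1-s^2)e^{bs}$. Then the double residue in \eqref{shift} vanishes. For inert $N$, the function $Z_1(s,G)g_1(s)$ is entire and odd by Lemma \ref{values}, so $\cL_1=0$ and $\cM_N=0$. Let $N\to\infty$ through inert primes with a fixed value $\chi(N)=\varsigma$. Lemma \ref{geo} and \eqref{shift} give
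\[
\int_{(5/2)}(\varsigma\beta(t)-\alpha(t))\,t(1-t^2)^2e^{bt}dt=0\qquad\text{for all }b\in\R.
\]
By Fourier inversion, $\varsigma\beta=\alpha$. Either $\chi$ is principal or $\alpha=0$, so $\chi(N)\beta=\alpha$ for every $N$ coprime to $q_1q_2$. Thus for $g_1=g_2=g$, the term $\chi(N)\mathcal A$ cancels the integral in \eqref{shift}.
\end{proof}

The asymptotic formula of Theorem \ref{T2} follows from \eqref{spectral}, Lemma \ref{geo} and Lemma \ref{diag} with $k_0=k$. Furthermore,
\[
\mathcal C_k=\mathcal D_1+\mathcal A+\cJ[\delta_{n=\pm2,\,r\neq\pm r'}].
\]
As $k\to\infty$, the last summand tends to $0$ by \eqref{norm1}, Lemma \ref{pointwise} with $k_0=6$, and dominated convergence. Lemma \ref{diag} with $N=1$ now gives $\mathcal C_k=\cR_k(1)+o(1)$. This proves Theorem \ref{T2}.

For the corollary, let $d_0\leq3$ be the number of principal characters among $\chi_1$, $\chi_1\chi_{-4}$, $\chi_2$, $\chi_2\chi_{-4}$ and $\chi$. By Stirling's formula and \eqref{main}, $\cR_k(1)$ is asymptotic to a positive multiple of $(\log k)^{d_0}$. So $\mathcal C_k\ll(\log k)^3$, and $\mathcal C_k\neq0$ for large $k$. Uniformly in $k\geq6$ we have $\cM_1=\mathcal D_1+O(1)\ll(\log k)^3$. Applied with two equal discriminants, this bounds $\sum_fw_{f,1}|L(1/2,f\times\chi_j)|^2$. The bounds for the parameters in the proof of Lemma \ref{old} give $\rho_N(f)\ll N^{-2}$ uniformly. By Cauchy--Schwarz, the sum over $f$ in Theorem \ref{T2} is therefore $O(N^{-2}(\log k)^3)$. Both claims follow, if we use Lemmas \ref{geo} and \ref{diag} with $k_0=6$ for $k\geq6$, and Theorem \ref{T2} for $k=4$. \qed

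\section{Proof of Theorem \ref{T1}}

By Theorem \ref{T2} we may assume that $N$ is split and large. Let $g_1=g_2=g$. By Lemmas \ref{geo} and \ref{diag},
\begin{equation}\label{splitgeo}
\cM_N=\cR_k(N)+O(N^{-1+\eps}).
\end{equation}
The new feature is that newforms of conductor $N$ may have $a_F(I)\neq0$. We control them by the classical argument that combines Parseval's identity with duality, applied on the paramodular group.

\begin{lemma}\label{sieve}
For $F\in S_k(N)$ and $1\leq M\leq N$ we have $\sum_{M\leq m<2M}|a_F(mI)|^2\ll N^3\|F\|^2$. If $F$ lies in the span of the newforms of conductor $N$ and $M\leq N^{1/2+\eps}$, the sum is $O(N^{2+\eps}\|F\|^2)$.
\end{lemma}

\begin{proof}
For a column vector $t\in\mathbb P^1(\F_N)$, let $K_t$ be the stabilizer in $\Sp_4(\Q)$ of the lattice $\Z^2\oplus\{x\in\Z^2:t^Tx\equiv0\pmod N\}$. These are paramodular groups, conjugate under ${\rm SL}_2(\Z)$, and their covolume is $N^2+1$ times that of $\Gamma$. The translations in $K_t$ are generated by $\Gamma_\infty$ and $tt^T/N$. If $t^Tt\equiv0$, then the columns of $C$ have squared length divisible by $N$ for all $\gamma\in K_t$. So a non-zero block $C$ has operator norm at least $\Delta$, where $\Delta=N^{1/2}$ for such a group $K_t$, and $\Delta=N$ for $\Gamma_0(N)$.

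Let $\mathcal S_M=\{Z:I\leq MY\leq2I\}$. For either group and given $Z$, we count the $\gamma$ modulo translations with $\gamma Z\in\mathcal S_M$. If $Z$ and $\gamma Z$ both lie in $\mathcal S_M$, then $CYC^T\leq(\Im\gamma Z)^{-1}$ gives $\|C\|\leq M$. For $M\leq M_0=\Delta/2$ this forces $C=0$ and $A$ bounded, so the count is $O(1)$. If $M>M_0$ and $\gamma Z\in\mathcal S_M$, then $\gamma^{-1}\mathcal S_{M_0}$ contains a ball of fixed radius within distance $O(1+\log(M/M_0))$ of $Z$. These balls have bounded overlap by the first case. Comparing volumes, the count is $\ll(M/M_0)^{O(1)}$. For a cusp form $H$ on either group, with norms normalized by the covolume, Parseval's identity now gives
\begin{equation}\label{parseval}
\sum_{M\leq m<2M}|a_H(mI)|^2\ll\int_{\Gamma_\infty\backslash\mathcal S_M}|H|^2(\det Y)^{k-3}dX\,dY\ll N^3\Big(1+\frac M\Delta\Big)^{O(1)}\|H\|^2.
\end{equation}
This proves the first claim.

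Let $F$ be a newform of conductor $N$. In its representation, the forms on $\Gamma_0(N)$ and on each $K_t$ span one-dimensional spaces \cite[Table A.15]{RS}. Choose forms $H_t$ on $K_t$ of norm $1$ that are translates of each other under ${\rm SL}_2(\Z)$. Then $\sum_tH_t$ is a multiple of $F$. Let $\varsigma=\pm1$ be the Atkin--Lehner eigenvalue of $H_t$, and let $\lambda$ be its eigenvalue under $T_{0,1}$, the paramodular double coset of ${\rm diag}(N,N,1,1)$, of degree $N(N+1)^2$. For the standard paramodular group, the Weyl element of ${\rm SL}_2(\Z)$ times the Atkin--Lehner element lies in this double coset. Hence $\langle H_t,H_{t'}\rangle=\varsigma\lambda/(N(N+1)^2)$ for $t\neq t'$, and
\[
\Big\|\sum_tH_t\Big\|^2=(N+1)\Big(1+\frac{\varsigma\lambda}{(N+1)^2}\Big).
\]
By \cite[Table A.14]{RS}, $\varsigma\lambda=N^2-1$ for types Vb and Vc. For type IIa we have $\lambda=N^{3/2}(\beta+\beta^{-1})\pm(N+1)$, where $\beta^{\pm1}$ are local parameters of $L(s,F)$. This type does not occur for Saito--Kurokawa lifts, so $|\beta|^{\pm1}\leq N^{9/22}$ by the transfer to $\GL(4)$ and \cite[Theorem 1]{BB}, as in \cite[Lemma 4]{Wa}. In all cases the last display is $\gg N$.

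By orthogonality, every $F$ in the span of these newforms is thus a sum $\sum_tH_t$ of forms on $K_t$ with $\|H_t\|^2\ll N^{-1}\|F\|^2$. For $N\nmid m$, the coefficient $a_{H_t}(mI)$ vanishes unless $t^Tt\equiv0$, which holds for two values of $t$. The second claim follows from \eqref{parseval}.
\end{proof}

Complete $B_k(N)^{\rm new}$ to an orthogonal basis of $S_k(N)$ by bases of the spaces $S(f)$. Let $B_a$ be the set of its members of conductor $N^a$, where for $F\in S(f)$ we put $a=0$ and $L(s,F)=L(s,f)$. We compute $\cM_N$ in the basis of the forms $F|W$. By \eqref{andr} we have $\cL_j(F|W)=a_F(I)L_j^*(F)$, where
\[
L_j^*(F)=\int_{(3)}N^{(1-a/2)s}E(s)\Lambda_j(s,F)g(s)\frac{ds}{2\pi i},\qquad
E(s)=\frac{(1-\chi_j(N)N^{-1-s})^{-2}}{L_N(1/2+s,F\times\chi_j)}.
\]
So $\cM_N=\sum_Fw_{F,N}L_1^*(F)\overline{L_2^*(F)}$. Note that $E(s)\ll1$ for $\Re s\geq0$.

Let $F\in B_2$. On $\Re s=3$ we have $E(s)=1+O(N^{-4})$ by \eqref{euler}, and $\Lambda_j(s,F)\ll N^3|s|^{-3}$. Hence $L_j^*(F)=L(1/2,F\times\chi_j)+O(N^{-1})$. Lemma \ref{sieve} with $M=1$ and duality give $\sum_Fw_{F,N}\ll1$. Moreover, \eqref{splitgeo} with two equal discriminants gives $\sum_Fw_{F,N}|L_j^*(F)|^2\ll N^\eps$. By Cauchy--Schwarz, the contributions of $B_2$ to $\cM_N$ and to $M_k(N)$ differ by $O(N^{-1+\eps})$.

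Let $F\in B_1$, and put $\Theta_F(x)=\frac1{2\pi i}\int_{(3)}(1-s^2)^2\Lambda_j(s,F)x^{-s}ds$. The functional equation gives
\[
(1-s^2)^2\Lambda_j(s,F)=\int_1^\infty\Theta_F(x)(x^s\pm x^{-s})\frac{dx}x.
\]
Moving the contour in $L_j^*(F)$ to $\Re s=\eps$, we obtain
\[
|L_j^*(F)|+|L(1/2,F\times\chi_j)|\ll N^\eps\int_1^\infty|\Theta_F(x)|x^{\eps-1}dx.
\]
Up to $O((Nx)^{-100})$, the Dirichlet series of $\Theta_F(x)$ may be cut at $N^{1/2+\eps}/x$. The remaining indices are coprime to $N$. By \eqref{andr}, the truncated series times $a_F(I)$ is $\sum_{m\leq N^{1/2+\eps}/x}c_m(x)a_F(mI)$, where $c_m(x)\ll N^\eps m^{-1/2}$ is independent of $F$. The dual form of the second bound in Lemma \ref{sieve} therefore gives
\[
\sum_{F\in B_1}w_{F,N}\big(|L_j^*(F)|^2+|L(1/2,F\times\chi_j)|^2\big)\ll N^{-1+\eps}.
\]

Finally, $B_0$ has $O(1)$ elements. For $F\in S(f)$, a shift to $\Re s=\eps$ gives $L_j^*(F)\ll N^\eps$. For primes $p\neq N$, \eqref{andr} shows $a_F(pI)=(\lambda_f(p)+O(p^{-1/2}))a_F(I)$. We also have $\sum_{N<p<2N}\lambda_f(p)^2\gg N/\log N$. This is clear for lifts, and for non-lifts it is the prime number theorem for the Rankin--Selberg square of the tempered cuspidal transfer of $f$ to $\GL(4)$. Lemma \ref{sieve} with $M=N$ now yields $w_{F,N}\ll N^{-1}\log N$. So $B_0$ contributes $O(N^{-1+\eps})$ to $\cM_N$.

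Altogether $M_k(N)=\cM_N+O(N^{-1+\eps})$, and \eqref{splitgeo} completes the proof. \qed

\end{document}
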